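\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}^d}
\newcommand{\Co}{\mathsf{Co}\,}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\overline{p}}
\newcommand{\up}{\underline{p}}

\begin{document}
\title{Exact wavelet discretization criteria for coorbit spaces of Besov-Lizorkin-Triebel type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coorbit theory produces wavelet bases for many function spaces at once. For inhomogeneous spaces of Besov-Lizorkin-Triebel type, Rauhut and Ullrich obtained such bases under sufficient smoothness and moment conditions. In the first part of this paper we give a necessary and sufficient condition. It applies to every rapidly decaying orthonormal or biorthogonal tensor product wavelet system and to a general class of quasi-Banach coorbit spaces. Besides an exact moment condition, it asks that finitely many subdivision operators have spectral radius less than one on the sequence space. We deduce the least smoothness that guarantees a wavelet characterization of any given space in the class. In the second part we find the optimal form of the theorem of Rauhut and Ullrich for Peetre type spaces. We also determine, for each such wavelet system and all $p,q$, the exact range of $s$ in which it characterizes $B^s_{p,q}(\R)$ or $F^s_{p,q}(\R)$.
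\end{abstract}

\section{Introduction}

In the coorbit theory of Feichtinger and Gr\"ochenig, and in its extension to continuous frames by Fornasier and Rauhut, a function space is defined by the size of a transform and is then identified with a sequence space. Rauhut and Ullrich \cite{RU} showed that a given basis expansion extends to a coorbit space if certain Gramian kernels act boundedly in absolute value \cite[Thm.~3.14]{RU}. They derived a wavelet characterization of the coorbits of Peetre type spaces \cite[Thm.~4.25]{RU}, which include weighted, $2$-microlocal and Morrey versions of the Besov-Lizorkin-Triebel spaces. The wavelet must have smoothness $K$ and $L$ vanishing moments, with $K$ and $L$ above an explicit bound.

The theory was extended to quasi-Banach spaces by Liang, Yang, Yuan, Sawano and Ullrich \cite{LY} and by Kempka, Sch\"afer and Ullrich \cite{KSU}. Other general frameworks are the axiomatic one of Hedberg and Netrusov \cite{HN} and the method of almost diagonal matrices of Frazier and Jawerth \cite{FJ}; see \cite{HLYY} for a recent abstract version of the latter. These approaches give conditions on a wavelet that are sufficient.

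Exact answers are known in special cases. Riesz bases of the Hilbert spaces $H^s$ are described by transfer operators \cite{LO,HS}. In Besov spaces the characterization holds up to the $L_p$-smoothness of the scaling function \cite{Co}, which is itself given by a spectral radius \cite{Vi}. In $F^s_{p,q}$ the index $q$ interferes. Triebel \cite{Tr10} found a range in which spline wavelets are unconditional bases. Its necessity was proved for the Haar system by Seeger and Ullrich \cite{SU} and by Garrig\'os, Seeger and Ullrich \cite{GSU}, and for higher order splines with $d=1$ and $1<p,q<\infty$ by Srivastava \cite{Sr}. These proofs use test functions adapted to the knots. To our knowledge the exact range in $F^s_{p,q}$ was not known for the Daubechies wavelets, and no exact criterion was known for general coorbit spaces.

We prove such a criterion. The main step shows that unconditionality forces the Gramian to decay geometrically away from the diagonal, even in absolute value. So for wavelets a kernel condition of the kind used in \cite{RU} is necessary, and no separate counterexamples are needed at the endpoints.

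Section~\ref{overview} states the results and Section~\ref{general} contains the general theory. Section~\ref{peetre} treats Peetre type spaces and Section~\ref{examples} the examples. The appendix constructs the wavelet that shows optimality.

\subsection{Notation}

We write $\langle f,g\rangle=\int f\bar g$ and $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. The symbol of a sequence $u$ is $\widehat u(\xi)=\sum_k u(k)e^{-ik\cdot \xi}$. The class $\cs_0$ consists of the $\eta\in\cs=\cs(\R)$ with $\widehat\eta\in C_c^\infty(\R\setminus\{0\})$. The coordinate vectors are $e_1,\dots,e_d$. The conjugate exponent of $p$ is $p'$, with $p'=\infty$ if $p\le1$. A formula containing $\pm$ or $\mp$ is read with all upper or all lower signs.

Let $\cd=\mathbb N_0\times\Z$. For $\nu=(j,k)\in\cd$ we call $j$ the level of $\nu$ and put
\[
Q_\nu=2^{-j}(k+[0,1)^d),\qquad g_\nu=g(2^j\cdot-k).
\]
The unit sequence at $\nu$ is $\one_\nu$. We use the following conditions from \cite{RU} on a function $g$.
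\begin{itemize}
\item[$(D)$] $|g(x)|\le c_N(1+|x|)^{-N}$ for all $N$.
\item[$(M_{L-1})$] $g$ has $L$ vanishing moments, that is, $\int x^\alpha g=0$ for $|\alpha|<L$.
\item[$(S_K)$] $(1+|\xi|)^KD^\alpha\widehat g\in L_1$ for all $\alpha$. Here $K>0$ is real.
\end{itemize}

\subsection{Wavelet systems}

Let $\phi_\pm$ and $\psi_\pm$ be the scaling functions and wavelets of a pair of biorthogonal multiresolution analyses on $\mathbb R$, and assume that they satisfy $(D)$. For $c\in\{0,1\}^d$ let $\psi^c_\pm$ be the tensor product with factor $\phi_\pm$ where $c_i=0$ and $\psi_\pm$ where $c_i=1$. Let $\Lambda$ be the set of pairs $(c,\nu)$ such that $c\neq0$ or $\nu$ has level $0$. We speak of a \emph{wavelet system} $\Psi$ if the two families $\{|Q_\nu|^{-1/2}\psi^c_{\pm,\nu}\}_{(c,\nu)\in\Lambda}$ are dual Riesz bases of $L_2(\R)$. In an orthonormal system the two families coincide. The orthonormal Meyer system is denoted by $\theta^c\in\cs$. It satisfies $\theta^c\in\cs_0$ for $c\ne0$.

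Let $L_\pm\in\mathbb N\cup\{\infty\}$ be the number of vanishing moments of $\psi_\mp$; note the change of sign. We need the following standard facts \cite{Co,Da}. We have $\widehat\phi_\pm(0)\ne0$ and
\[
\phi_\pm=\sum_kh_\pm(k)\,\phi_\pm(2\cdot-k).
\]
The mask $h_\pm$ is rapidly decreasing by $(D)$, as is the corresponding mask of $\psi_\pm$. For each integer $L\le L_\pm$ there is a rapidly decreasing $h_{\pm,L}$ with
\begin{equation}\label{factor}
\widehat h_\pm(\xi)=(1+e^{-i\xi})^L\,\widehat h_{\pm,L}(\xi).
\end{equation}
Consequently $\widehat\phi_\pm$ vanishes to order at least $L$ at every point of $2\pi\mathbb Z\setminus\{0\}$.

\section{Overview on main results}\label{overview}

\subsection{The abstract criterion}

For a matrix $M$ indexed by $\cd$, let $|M|$ be the matrix of absolute values, and define $M^*_{\nu\mu}=|Q_\mu||Q_\nu|^{-1}\overline{M_{\mu\nu}}$. The \emph{$m$-th diagonal} of $M$ keeps the entries whose row level equals the column level plus $m$. For $u:\Z\to\mathbb C$ and $m\ge0$ define the matrix $[u]_m$ by
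\[
([u]_m\lambda)_{j+m,l}=\sum_{k\in\Z}u(l-2^mk)\lambda_{j,k},
\]
with value zero on the levels below $m$. The translations are $(\tau_n\lambda)_{j,k}=\lambda_{j,k-n}$. The operator $S=[\chi_{\{0,1\}^d}]_1$ copies the entry of each cube to its children, and $S^*$ averages over the children.

\begin{definition}
A solid quasi-Banach space $y$ of sequences on $\cd$ is \emph{admissible} if it contains the finite sequences, $S$ and $S^*$ are bounded on it, and $\|\tau_n\|\lesssim(1+|n|)^b$ for some $b\ge 0$. It is \emph{regular} if in addition
\begin{itemize}
\item[(a)] every coordinatewise limit $\lambda$ of a bounded sequence $(\lambda^n)$ lies in $y$ and satisfies $\|\lambda\|\le\liminf\|\lambda^n\|$ (Fatou property);
\item[(b)] for some $0<r\le1$, all finite sums satisfy $\|(\sum_t|\lambda^t|^r)^{1/r}\|^r\le\sum_t\|\lambda^t\|^r$ ($r$-convexity).
\end{itemize}
\end{definition}

Condition (b) is automatic for Banach spaces. By the Aoki--Rolewicz theorem we always assume that $\|\cdot\|^r$ is subadditive for some $0<r\le1$. We put
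\[
\|M\|_+=\|\,|M|:y\to y\|,\qquad \|M\|_-=\|M^*\|_+,\qquad \varrho_\pm(M)=\lim_{m\to\infty}\|M^m\|_\pm^{1/m}.
\]
Both quasi-norms are submultiplicative and monotone in $|M|$, and their $r$-th powers are countably subadditive. In analogy with the Boyd indices, and with the shift exponents in \cite{HN}, we define
\[
\sigma_\pm=\log_2\varrho_\pm(S),\qquad \sigma(y)=\max\{\sigma_+,\sigma_-\}.
\]
These numbers are finite since $S^*S=I$.

Let $\pi_0$ be the restriction to level $0$, let $\pi_c=I$ for $c\neq0$, and put $y_\Lambda=\prod_c\pi_cy$. The coorbit of $y$ is
\[
\Co y=\{f\in\cs':Wf\in y_\Lambda\},\qquad Wf=\big(|Q_\nu|^{-1}\langle f,\theta^c_\nu\rangle\big)_{(c,\nu)\in\Lambda},
\]
with $\|f|\Co y\|=\|Wf|y_\Lambda\|$. The Peetre type coorbits of \cite{RU} have this form, see Section~\ref{peetre}.

\begin{definition}
The system $\Psi$ \emph{discretizes} $\Co y$ if the following holds. For $f\in\Co y$ the series
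\[
\lambda^c_\nu(f)=|Q_\nu|^{-1}\langle f,\psi^c_{-,\nu}\rangle:=|Q_\nu|^{-1}\sum_{(c',\mu)\in\Lambda}(Wf)^{c'}_\mu\langle\theta^{c'}_\mu,\psi^c_{-,\nu}\rangle
\]
converge absolutely, the map $f\mapsto\lambda(f)$ is an isomorphism from $\Co y$ onto $y_\Lambda$, and $f=\sum_\Lambda\lambda^c_\nu(f)\psi^c_{+,\nu}$ unconditionally in $\cs'$.
\end{definition}

For $f\in L_2$ the pairing is the usual one. If $\Psi$ discretizes $\Co y$ and the finite sequences are dense in $y$, the expansion converges unconditionally in $\Co y$ by solidity.

For functions $\eta,g$ satisfying $(D)$ define the Gramian $G(\eta,g)_{\mu\nu}=|Q_\mu|^{-1}\langle g_\nu,\eta_\mu\rangle$. Then $G(\eta,g)^*=G(g,\eta)$. For $m\ge0$ its $m$-th diagonal is
\begin{equation}\label{gamma}
G_m(\eta,g)=[\gamma_m]_m,\qquad \gamma_m(l)=\int g(2^{-m}(l+x))\overline{\eta(x)}\,dx .
\end{equation}
The cross Gramian $T_\pm$ has the blocks $\pi_{c'}G(\theta^{c'},\psi^c_\pm)\pi_c$. The subdivision operator is $H^\pm=[h_\pm\otimes\dots\otimes h_\pm]_1$. Replacing its $i$-th factor by $h_{\pm,L}$ gives the operator $H^\pm_{L,i}$.

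\begin{Theorem}\label{main}
Let $y$ be admissible and let $\Psi$ be a wavelet system. Each of the following statements implies the next.
\begin{itemize}
\item[(i)] For each sign there is $L\in\mathbb N$ with $\sigma_\pm<L\le L_\pm$ and
\[
\varrho_\pm(H^\pm_{L,i})<1,\qquad i=1,\dots,d.
\]
\item[(ii)] For each sign, $\sigma_\pm<L_\pm$ and $\limsup_m\|G_m(\theta^c,\psi^0_\pm)\|_\pm^{1/m}<1$ for all $c\ne0$.
\item[(iii)] $|T_+|$ and $|T_-^*|$ are bounded on $y_\Lambda$.
\item[(iv)] $\Psi$ discretizes $\Co y$.
\item[(v)] The projections $P_Jf=\sum_{(c,\nu)\in J}\lambda^c_\nu(f)\psi^c_{+,\nu}$ satisfy $\|P_Jf|\Co y\|\le C\|f|\Co y\|$ for all $f\in\cs$ and all finite $J\subset\Lambda$.
\end{itemize}
If $y$ is regular, the five statements are equivalent, and it does not matter which $L\in\mathbb N$ with $\sigma_\pm<L\le L_\pm$ is used in (i).
\end{Theorem}

For regular $y$ the numbers in (i) are the ordinary spectral radii of $H^+_{L,i}$ and $(H^-_{L,i})^*$ on $y$, see Remark~\ref{radius}. The criterion determines the best smoothness hypothesis for each space.

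\begin{Theorem}\label{sharp}
Let $y$ be admissible and $K>0$.
\begin{itemize}
\item[(a)] If $K\ge\sigma(y)$, every orthonormal wavelet system whose generators $\phi,\psi$ satisfy $(S_K)$ discretizes $\Co y$.
\item[(b)] If $y$ is regular and $K<\sigma(y)$, some orthonormal wavelet system with $(S_K)$ and infinitely many vanishing moments does not discretize $\Co y$.
\end{itemize}
\end{Theorem}

\subsection{Spaces of Besov-Lizorkin-Triebel type}

The Peetre type spaces $P^w_{B,q,a}$ and $L^w_{B,q,a}$ of \cite{RU} depend on a solid Banach function space $B$, a weight $w\in\mathcal W^{\alpha_3}_{\alpha_1,\alpha_2}$, and parameters $1\le q\le\infty$, $a>0$. Put
\[
K_0=\max\Big\{\alpha_2+\frac dq-\frac d2,\ \ \alpha_1+a+\frac d2-\frac dq\Big\}>0.
\]
Theorem 4.25 of \cite{RU} assumes $(D)$, $(S_K)$ and $(M_{L-1})$ with $K,L>K_0+a$. It also imposes two further lower bounds on $K$ and $L$, which depend on $\alpha_3$ and $B$.

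\begin{Theorem}\label{thmpeetre}
Let $B,w,q,a$ be as in \cite[Thm.~4.25]{RU}. Every orthonormal wavelet system satisfying $(S_{K_0})$ discretizes $\Co P^w_{B,q,a}$ and $\Co L^w_{B,q,a}$. For no choice of $\alpha_1,\alpha_2,\alpha_3,a,q$ can $K_0$ be replaced by a smaller number that works for all $B$ and $w$.
\end{Theorem}

For the classical spaces let $0<p,q\le\infty$, with $p<\infty$ in the $F$-case. Put $\up=\op=p$ in the $B$-case, and $\up=\min\{p,q\}$, $\op=\max\{p,q\}$ in the $F$-case. Let
\[
s_t(\phi)=\sup\{s:\phi\in B^s_{t,\infty}(\mathbb R)\},\qquad 0<t\le\infty.
\]

\begin{Theorem}\label{classical}
A wavelet system discretizes $B^s_{p,q}(\R)$, respectively $F^s_{p,q}(\R)$, if and only if
\begin{equation}\label{range}
d\Big(\frac1{\up}-1\Big)_+-\min\{L_-,\,s_{\up'}(\phi_-)\}<s<\min\{L_+,\,s_{\op}(\phi_+)\}.
\end{equation}
For all other $s$, including the endpoints, the projections $P_J$ are not uniformly bounded.
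\end{Theorem}

\subsubsection*{Main contribution and novelty}
\begin{itemize}
\item Theorem~\ref{main} decides the question for an individual wavelet and an individual space, without assuming smoothness or compact support.
\item Theorem~\ref{thmpeetre} lowers the bound of \cite{RU} by at least $a$, removes its dependence on $\alpha_3$ and $B$, and includes the endpoint.
\item Theorem~\ref{classical} contains the ranges of unconditionality found in \cite{SU,GSU,Sr} and extends them to all wavelet systems.
\end{itemize}

\subsection{Scope}
Necessity is proved only for regular $y$. This includes every Peetre type space of \cite{RU} for which $B$ has the Fatou property. The proof uses the refinement equation, so we claim no converse to \cite[Thm.~3.14]{RU} for arbitrary continuous frames. Spaces of dominating mixed smoothness are not treated.

\section{General theory}\label{general}

Throughout this section $y$ is admissible.

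\subsection{Kernel estimates}

We have $\one_{(j,0)}\le S^j\one_{(0,0)}$ and $\one_{(0,0)}=2^{jd}S^{*j}\one_{(j,0)}$. Hence $\|\one_{(j,k)}\|$ and its reciprocal grow at most polynomially in $2^j$ and $|k|$. Since $W$ identifies $\cs$ with the rapidly decreasing sequences and $\cs'$ with the polynomially bounded ones, $\cs\subset\Co y$ and $W$ maps $\Co y$ onto $y_\Lambda$.

Let $I_m=\{0,\dots,2^m-1\}^d$. Given $m$ and $u$, put $u^{(n)}(l)=|u(l+2^mn)|\chi_{I_m}(l)$. Then
\begin{equation}\label{bands}
|[u]_m|=\sum_{n\in\Z}[u^{(n)}]_m\tau_n,\qquad S^m=[\chi_{I_m}]_m .
\end{equation}
Let $\cs_\pm$ be the set of Schwartz functions with more than $\sigma_\pm$ vanishing moments.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $|u(l)|\le A(1+2^{-m}|l|)^{-N}$ with $N>b+d/r$, then $\|[u]_m\|_\pm\lesssim A\|S^m\|_\pm$.
\item[(b)] Let $g\in\cs$, and let $\eta$ satisfy $(D)$ and $(M_{L-1})$ with $L>\sigma_\pm$. Then $G^{\ge}(\eta,g):=\sum_{m\ge0}G_m(\eta,g)$ satisfies $\|G^\ge(\eta,g)\|_\pm<\infty$.
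\item[(c)] For $\eta\in\cs_+$ the map $f\mapsto(|Q_\mu|^{-1}\langle f,\eta_\mu\rangle)_\mu$ is bounded from $\Co y$ to $y$. For $\eta\in\cs_-$ and finite $\lambda$ we have $\|\sum_\nu\lambda_\nu\eta_\nu|\Co y\|\lesssim\|\lambda\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), insert $[u^{(n)}]_m\lesssim A(1+|n|)^{-N}S^m$ in \eqref{bands}. For (b), Taylor's formula in \eqref{gamma} gives $|\gamma_m(l)|\le C_N2^{-mL}(1+2^{-m}|l|)^{-N}$. So $\|G_m(\eta,g)\|_\pm$ decays geometrically by (a). For (c), let $\eta\in\cs_\pm$ and write
\[
G(\eta,\theta^c)\pi_c=G^\ge(\eta,\theta^c)\pi_c+\sum_{m\ge1}G_m(\theta^c,\eta)^*\pi_c .
\]
The last sum is zero if $c=0$, and otherwise all moments of $\theta^c$ vanish. Thus $\|G(\eta,\theta^c)\pi_c\|_\pm<\infty$ by (b). The two signs give the two claims.
\end{proof}

\subsection{Sufficiency}

Put $\nabla_i=I-\tau_{e_i}$. From \eqref{factor} and $(1-z)(1+z)=1-z^2$ we obtain the commutation rule of subdivision theory,
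\begin{equation}\label{commute}
\nabla_i^L(H^\pm)^m=(H^\pm_{L,i})^m\nabla_i^L .
\end{equation}

\begin{proposition}\label{decay}
If (i) holds, then $\|G_m(\eta,\psi^0_\pm)\|_\pm$ decays geometrically for every $\eta\in\cs_0$.
\end{proposition}

\begin{proof}
The refinement equation gives $G_m(\eta,\psi^0_\pm)=[\gamma_0]_0(H^\pm)^m$, where
\[
\widehat\gamma_0(\xi)=\sum_{k\in\Z}\widehat{\psi^0_\pm}(\xi+2\pi k)\,\overline{\widehat\eta(\xi+2\pi k)} .
\]
This sum is locally finite. Near $\xi=0$ the term $k=0$ vanishes, and a term with $k_i\ne0$ is a smooth multiple of $(1-e^{-i\xi_i})^L$. Near any other point of the torus one of the functions $1-e^{-i\xi_i}$ has no zero. A partition of unity therefore yields rapidly decreasing sequences $a_1,\dots,a_d$ with $[\gamma_0]_0=\sum_i[a_i]_0\nabla_i^L$. By \eqref{commute},
\[
G_m(\eta,\psi^0_\pm)=\sum_{i=1}^d[a_i]_0(H^\pm_{L,i})^m\nabla_i^L ,
\]
and the claim follows from (i) and Lemma~\ref{basic}(a).
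\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{main}]
Proposition~\ref{decay} shows that (i) implies (ii).

Assume (ii) and consider the block $\pi_{c'}G(\theta^{c'},\psi^c_\pm)\pi_c$ in the quasi-norm $\|\cdot\|_\pm$. Its $0$-th diagonal is bounded by Lemma~\ref{basic}(a). Diagonals with $m\ge1$ occur only if $c'\neq0$. They equal $G_{m-1}(\theta^{c'},\psi^0_\pm)[g]_1\pi_c$, where $g$ is the mask of $\psi^c_\pm$, so they decay geometrically. Negative diagonals occur only if $c\ne0$. Their adjoints are controlled by $\|G^\ge(\psi^c_\pm,\theta^{c'})\|_\mp$, which is finite because $\psi^c_\pm$ has at least $L_\mp>\sigma_\mp$ vanishing moments. This proves (iii).

Assume (iii). The identities $T_+T_-^*=I=T_-^*T_+$ hold entrywise by the $L_2$ theory. By absolute convergence they hold on $y_\Lambda$. Thus $f\mapsto\lambda(f)=T_-^*Wf$ is an isomorphism. For $g\in\cs$ the double series
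\[
\sum_{(c',\mu)}\sum_{(c,\nu)}(T_+)_{(c',\mu),(c,\nu)}\,\lambda^c_\nu(f)\,\langle\theta^{c'}_\mu,g\rangle
\]
converges absolutely, since $|T_+||\lambda(f)|$ is polynomially bounded. The two orders of summation give $\langle f,g\rangle$ and $\sum\lambda^c_\nu(f)\langle\psi^c_{+,\nu},g\rangle$. This proves (iv), and (v) follows from (iv) by solidity.
\end{proof}

\subsection{From boundedness to geometric decay}

In this subsection and the next, $y$ is regular. Let $\cb_+$ be the set of matrices $U$ with $\|U\lambda\|\lesssim\|\lambda\|$ for finite $\lambda$, and let $\cb_-=\{U:U^*\in\cb_+\}$. No absolute values are taken here. Let $U\in\cb_+$. Choosing signs shows that each row of $U$ is absolutely summable against every $\lambda\in y$. By the Fatou property $U$ is then bounded on all of $y$. Hence $\cb_+$ and $\cb_-$ are algebras.

The next lemma is Krivine's form of Grothendieck's inequality, extended to quasi-Banach lattices by Kalton \cite{Ka}. We include the well-known truncation proof.

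\begin{lemma}\label{krivine}
If $U\in\cb_+$, then all finite families of finite sequences $\lambda^t$ satisfy
\[
\Big\|\Big(\sum_t|U\lambda^t|^2\Big)^{1/2}\Big\|\le C_r\|U\|\,\Big\|\Big(\sum_t|\lambda^t|^2\Big)^{1/2}\Big\| .
\]
\end{lemma}

\begin{proof}
By the Fatou property we may restrict $U$ to a finite index set. Let $C_U<\infty$ be the best constant in
\[
\big\|(\|(UX)_\mu\|_{2})_\mu\big\|\le C_U\big\|(\|X_\nu\|_{2})_\nu\big\|
\]
for square integrable random variables $X_\nu$. Both sides depend only on the inner products of the $X_\nu$. So it suffices to test on $X=\sum_tg_t\lambda^t$ with independent standard complex Gaussians $g_t$, which is the inequality in the lemma.

Split such an $X_\nu$ as $X_\nu'+X_\nu''$ with $|X'_\nu|\le R\|X_\nu\|_2$ and $\|X''_\nu\|_2\le\eps(R)\|X_\nu\|_2$, where $\eps(R)\to0$ as $R\to\infty$. Since $(UX)_\mu$ is Gaussian,
\[
\|(UX)_\mu\|_2\le c_r\big(\|(UX')_\mu\|_r+\|(UX'')_\mu\|_2\big).
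\]
We apply $r$-convexity to the first term and the definition of $C_U$ to the second. This gives $C_U\le c_r'(R\|U\|+\eps(R)C_U)$. Now take $R$ large.
\end{proof}

\begin{lemma}\label{extract}
Let $U\in\cb_\pm$ have the diagonals $[v_m]_m$, $m\ge0$. For each $k\in\Z$,
\[
\Big\|\sum_{m=0}^{n-1}[v_m^{(k)}]_m\Big\|_\pm\le C_k\sqrt n,\qquad n\in\mathbb N.
\]
\end{lemma}

\begin{proof}
Replacing $U$ by $U\tau_{-k}$, we may take $k=0$. The matrix $V$ on the left satisfies $0\le V\le|U|$ and has at most $n$ nonzero entries in each row. By the Fatou property it suffices to consider finite $\lambda$.

For the upper sign, the Cauchy--Schwarz inequality gives
\[
|V\lambda|\le\sqrt n\,\Big(\sum_\nu|U(\lambda_\nu\one_\nu)|^2\Big)^{1/2},
\]
and Lemma~\ref{krivine} applies.

For the lower sign write $V^*_{\mu\nu}=\beta_{\mu\nu}U^*_{\mu\nu}$, where $|\beta_{\mu\nu}|\le1$ and each column of $\beta$ has at most $n$ nonzero entries. Put $\lambda^\mu=(\beta_{\mu\nu}\lambda_\nu)_\nu$. Only finitely many $\lambda^\mu$ are nonzero, and $(V^*\lambda)_\mu=(U^*\lambda^\mu)_\mu$. Hence
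\[
|V^*\lambda|\le\Big(\sum_\mu|U^*\lambda^\mu|^2\Big)^{1/2},\qquad\Big(\sum_\mu|\lambda^\mu|^2\Big)^{1/2}\le\sqrt n\,|\lambda| .
\]
Apply Lemma~\ref{krivine} to $U^*$.
\end{proof}

For powers of a single matrix the factor $\sqrt n$ does no harm. The argument is in the spirit of the Datko--Pazy stability theorem.

\begin{lemma}\label{cube}
If $\|\sum_{m=0}^n|M^m|\,\|_\pm\lesssim\sqrt n$ for $n\in\mathbb N$, then $\varrho_\pm(M)<1$.
\end{lemma}

\begin{proof}
Entrywise,
\[
\Big(\sum_{m=0}^n|M^m|\Big)^3\ge\sum_{m_1+m_2+m_3=n}|M^{m_1}||M^{m_2}||M^{m_3}|\ge\frac{n^2}2|M^n| .
\]
So $\|M^n\|_\pm\lesssim n^{-1/2}$, which is less than $1$ for some $n$.
\end{proof}

By \eqref{commute}, the powers we need appear only in front of a difference operator, which need not have a bounded inverse. We remove it by an inequality of Doeblin--Fortet (Lasota--Yorke) type for the matrix products that Daubechies and Lagarias attach to a mask, see \cite[Chapt.~7]{Da}.

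\begin{proposition}\label{key}
Let $M=[u]_1$ with $u$ rapidly decreasing, and let $L\in\mathbb N_0$ and $1\le i\le d$. If some $U\in\cb_\pm$ has the diagonals $M^m\nabla_i^L$, $m\ge0$, then $\varrho_\pm(M)<1$.
\end{proposition}

\begin{proof}
{\em Step 1.} Write $M^m=[u_m]_m$ and $M^m\nabla_i^L=[v_m]_m$. For $l\in I_m$ consider the rapidly decreasing sequence $X_m(l)=(u_m(l+2^mk))_{k\in\Z}$. Put $(\nabla X)_k=X_k-X_{k-e_i}$. Then
\[
|(\nabla^LX_m(l))_k|=v_m^{(k)}(l).
\]
From $u_{m+1}=\sum_ku(k)u_m(\cdot-2^mk)$ we obtain, for $c\in\{0,1\}^d$,
\begin{equation}\label{cocycle}
X_{m+1}(l+2^mc)=A_cX_m(l),\qquad (A_c)_{nk}=u(c+2n-k).
\end{equation}

{\em Step 2.} Fix $\delta>0$ with $\delta\|S\|_\pm<1$. Choose $N>b+d/r+L$ with $2^{-N}\|u\|_{\ell_1}<\delta/2$, and put $\|X\|_{(N)}=\sum_k(1+|k|)^N|X_k|$. We have
\[
\sum_n\frac{(1+|n|)^N}{(1+|k|)^N}|(A_c)_{nk}|\le\sum_{t\in\Z}|u(t)|\Big(\frac{1+|k+t-c|/2}{1+|k|}\Big)^N .
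\]
By dominated convergence the right side tends to $2^{-N}\|u\|_{\ell_1}$ as $|k|\to\infty$. So there are $C$ and $R_0$ with
\[
\|A_cX\|_{(N)}\le\frac\delta2\|X\|_{(N)}+C\sum_{|k|\le R_0}|X_k| .
\]
If $L\ge1$ and $X$ is rapidly decreasing, then
\[
X_k=\sum_{t\ge0}\binom{t+L-1}{L-1}(\nabla^LX)_{k-te_i}.
\]
For $|k|\le R_0$ the terms with $t>t_0$ contribute at most $C't_0^{L-1-N}\|X\|_{(N)}$. Taking $t_0$ large, we find $C$ and $R$ such that
\begin{equation}\label{LY}
\|A_cX\|_{(N)}\le\delta\|X\|_{(N)}+C\sum_{|k|\le R}|(\nabla^LX)_k| .
\end{equation}
For $L=0$ this is already contained in the previous estimate.

{\em Step 3.} Let $Z_m=[z_m]_m$, where $z_m(l)=\|X_m(l)\|_{(N)}$ on $I_m$ and $z_m=0$ elsewhere. Then $Z_0=I$ and $\|Z_m\|_\pm<\infty$. By \eqref{cocycle} and \eqref{LY},
\[
Z_{m+1}\le\Big(\delta Z_m+C\sum_{|k|\le R}[v_m^{(k)}]_m\Big)S .
\]
Put $\Sigma_n=\sum_{m=0}^nZ_m$. Summing over $m<n$ and using Lemma~\ref{extract} gives
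\[
\|\Sigma_n\|_\pm^r\le1+(\delta\|S\|_\pm)^r\|\Sigma_n\|_\pm^r+Cn^{r/2}.
\]
Hence $\|\Sigma_n\|_\pm\lesssim\sqrt n$. By \eqref{bands},
\[
\sum_{m=0}^n|M^m|\le\sum_{k\in\Z}(1+|k|)^{-N}\Sigma_n\tau_k .
\]
Since $N>b+d/r$, Lemma~\ref{cube} applies.
\end{proof}

\begin{remark}\label{radius}
Apply the case $L=0$ to $tM$ and $U=\sum_mt^mM^m$, where $1/t$ exceeds the spectral radius of $M$ on $y$. This shows that $\varrho_+(M)$ equals that spectral radius. In the same way $\varrho_-(M)$ is the spectral radius of $M^*$.
\end{remark}

\subsection{Necessity}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Assume (v).

{\em Step 1.} We show that
\begin{equation}\label{signed}
G(\eta_\pm,\psi^c_\pm)\in\cb_\pm\qquad\text{for all }\eta_\pm\in\cs_\pm\text{ and }c\neq0 .
\end{equation}
Put $U=G(\eta_+,\psi^c_+)$ and $V=G(\eta_-,\psi^c_-)^*$. Let $J\subset\cd$ be finite, and let $\Delta$ be the diagonal matrix with independent random signs on $J$ and zeros elsewhere. The operator $U\Delta V$ is synthesis with $\eta_-$, followed by a difference of two projections from (v), followed by analysis with $\eta_+$. By Lemma~\ref{basic}(c) it is bounded on finite sequences, uniformly in $J$ and in the signs.

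Choose $\zeta_\pm\in\cs_0$ with $\langle\psi^c_\pm,\zeta_\pm\rangle=1$. Let $U_0,V_0$ be the matrices formed with $\zeta_\pm$ in place of $\eta_\pm$. Their entries at $(\nu,\nu)$ equal $1$, so
\[
U\chi_J=\mathbb E\,(U\Delta V_0)\Delta,\qquad\chi_JV=\mathbb E\,\Delta(U_0\Delta V).
\]
Let $X$ be the image of a finite $\lambda$ under either random operator, so that $\|X\|\lesssim\|\lambda\|$. Each coordinate of $X$ is a polynomial of degree at most two in the signs. The Bonami--Khintchine inequality gives $|\mathbb EX|\le C_r(\mathbb E|X|^r)^{1/r}$ coordinatewise. By $r$-convexity $\|\mathbb EX\|\lesssim\|\lambda\|$. Letting $J$ exhaust $\cd$ proves \eqref{signed}.

{\em Step 2.} We show that $\sigma_\pm<L_\pm$. We may assume that $\ell=L_\pm$ is finite. Take $c=e_1$. The only nonzero moment of $\psi^c_\mp$ of order at most $\ell$ is the one against $x_1^\ell$. Choose $\eta\in\cs_0$ such that $\partial_1^\ell\eta$ has no zero on $[0,1]^d$. Any $\eta\neq0$ with $\widehat\eta\ge0$ supported close enough to $e_1$ will do. By Taylor's formula the mask of $G_m(\psi^c_\mp,\eta)$ is
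\[
C_0\,2^{-m\ell}\,\partial_1^\ell\eta(2^{-m}l)+O(2^{-m(\ell+1)}),\qquad C_0\ne0 .
\]
For large $m$ its modulus is $\gtrsim2^{-m\ell}$ on $I_m$. By \eqref{signed}, $G(\psi^c_\mp,\eta)=G(\eta,\psi^c_\mp)^*\in\cb_\pm$. Lemma~\ref{extract} gives $\|\sum_{m\le n}2^{-m\ell}S^m\|_\pm\lesssim\sqrt n$, and Lemma~\ref{cube} gives $\varrho_\pm(S)<2^\ell$.

{\em Step 3.} Let $L\in\mathbb N$ be arbitrary with $\sigma_\pm<L\le L_\pm$, and fix $i$. There are $\eta,\tilde\eta\in\cs$ with
\[
\langle\eta,\psi^0_\mp(\cdot-k)\rangle=\delta_{k,0}=\langle\psi^0_\pm(\cdot-k),\tilde\eta\rangle .
\]
To find $\eta$, mollify $\psi^0_\pm$ to a Schwartz function $\eta_0$. For a fine mollification, the rapidly decreasing sequence $\langle\eta_0,\psi^0_\mp(\cdot-k)\rangle$ is close to $\delta_{k,0}$ in $\ell_1$. It therefore has a rapidly decreasing convolution inverse $(a_k)$, and we put $\eta=\sum a_k\eta_0(\cdot-k)$. The same construction gives $\tilde\eta$.

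The wavelet expansion of $\eta$ in $L_2$ is
\[
\eta-\psi^0_\pm=\sum_{c\ne0}\sum_{\nu\in\cd}|Q_\nu|^{-1}\langle\eta,\psi^c_{\mp,\nu}\rangle\,\psi^c_{\pm,\nu}.
\]
Put $\zeta=\sum_{t=0}^L(-1)^t\binom Lt\tilde\eta(\cdot+te_i)$. This function has $L$ vanishing moments, so $\zeta\in\cs_\pm$. Dilating and translating the expansion and testing against the $\zeta_\mu$ gives
\[
G(\zeta,\eta-\psi^0_\pm)=\sum_{c\neq0}G(\zeta,\psi^c_\pm)\,G^\ge(\psi^c_\mp,\eta).
\]
The first factors lie in $\cb_\pm$ by \eqref{signed}. The second factors do so by Step 2 and Lemma~\ref{basic}(b). Using that lemma once more, we find
\[
U:=G^\ge(\zeta,\eta)-G(\zeta,\eta-\psi^0_\pm)\in\cb_\pm .
\]
For $m\ge0$ the $m$-th diagonal of $U$ is
\[
G_m(\zeta,\psi^0_\pm)=\nabla_i^LG_m(\tilde\eta,\psi^0_\pm)=\nabla_i^L(H^\pm)^m=(H^\pm_{L,i})^m\nabla_i^L .
\]
Proposition~\ref{key} gives $\varrho_\pm(H^\pm_{L,i})<1$, which is (i).
\end{proof}

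\subsection{The optimal smoothness}

For $\eta\in\cs_0$ the mask in \eqref{gamma} can be written as
\begin{equation}\label{Fm}
\gamma_m(l)=F_m(2^{-m}l),\qquad\widehat{F_m}(\xi)=\widehat g(\xi)\,\overline{\widehat\eta(2^{-m}\xi)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) By $(S_K)$ the wavelet has bounded continuous derivatives up to order $\lfloor K\rfloor$. For an orthonormal wavelet with $(D)$ this forces the moments up to that order to vanish \cite[Cor.~5.5.2]{Da}. Thus $L_\pm>K$.

The functions $\psi^c$ inherit $(S_K)$. Take $g=\psi^c$ and $\eta=\theta^{c'}$ with $c'\ne0$ in \eqref{Fm}. The supports of the $\widehat{F_m}$ lie in dyadic annuli with bounded overlap. Integration by parts gives, for each $N$,
\begin{equation}\label{summable}
|\gamma_m(l)|\le a_m2^{-mK}(1+2^{-m}|l|)^{-N}\qquad\text{with }\sum_ma_m<\infty .
\end{equation}

Consider first the regular Banach space with norm $\sup_{j,k}2^{jK}|\lambda_{j,k}|$. On it $\|S^m\|_\pm=2^{\pm mK}$. The positive diagonals of $T_\pm$ are summable by \eqref{summable} and Lemma~\ref{basic}(a). The other diagonals are handled as in the proof that (ii) implies (iii), since $L_\pm>K$. So (iii) holds for this space, and by Theorem~\ref{main} so does (ii). As $\|[\gamma_m]_m\|_+\ge2^{mK}\sup|\gamma_m|$ there, we get $\sup|\gamma_m|\lesssim2^{-m(K+2\eps)}$ for $g=\psi^0$ and some $\eps>0$.

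The geometric mean of this bound and \eqref{summable} gives
\[
|\gamma_m(l)|\le C_N2^{-m(K+\eps)}(1+2^{-m}|l|)^{-N}\qquad\text{for all }N.
\]
By Lemma~\ref{basic}(a), statement (ii) holds for every admissible $y$ with $\sigma(y)\le K$.

(b) Take the system of Lemma~\ref{lacunary} with $\kappa=\sigma(y)$, and let $\omega=2\pi/3$. Choose $\eta\in\cs_0$ such that $\widehat\eta(\omega e_1)=1$ and $\widehat\eta$ is supported within distance $1/10$ of $\omega e_1$. Let $g=\psi^0$ and $m\ge2$ in \eqref{Fm}. By that lemma, $\widehat{F_m}$ is supported where $|\xi_1-2^m\omega|\le1/5$, and each of its derivatives has $L_1$-norm $O(2^{-m\kappa})$. Hence $|F_m(x)|\le C_N2^{-m\kappa}(1+|x|)^{-N}$.

Since $\widehat\phi$ vanishes on $2\pi\mathbb Z\setminus\{0\}$, only one term survives in Poisson's formula:
\[
\sum_{n\in\Z}F_m(x+n)e^{-i2^m\omega(x_1+n_1)}=\widehat{F_m}(2^m\omega e_1)=2^{-m\kappa}\widehat\phi(\omega).
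\]
So there is $R$, independent of $m$, with $\sum_{|n|\le R}\gamma_m^{(n)}\gtrsim2^{-m\kappa}$ on $I_m$. By \eqref{bands},
\[
\|G_m(\eta,\psi^0)\|_\pm\gtrsim2^{-m\kappa}\|S^m\|_\pm\ge2^{m(\sigma_\pm-\kappa)} .
\]
For one of the signs the right side equals $1$. By Proposition~\ref{decay} statement (i) fails, and hence so does (iv).
\end{proof}

\section{Coorbits of Peetre type spaces}\label{peetre}

Put $\alpha_0=d/q-d/2$, $w_0=w(\cdot,\infty)$ and $w_j=2^{j\alpha_0}w(\cdot,2^{-j})$ for $j\ge1$. Condition (W1) in the definition of $\mathcal W^{\alpha_3}_{\alpha_1,\alpha_2}$ gives
\begin{equation}\label{W1}
w_{j+m}\le2^{m(\alpha_2+\alpha_0)}w_j,\qquad w_j\le2^{m(\alpha_1-\alpha_0)}w_{j+m}.
\end{equation}
For a sequence $\lambda$ let $\lambda^\sharp_j(x)=\sup_k|\lambda_{j,k}|(1+|2^jx-k|)^{-a}$. Define $y$ by the norm
\begin{equation}\label{pnorm}
\Big\|\Big(\sum_j(w_j\lambda_j^\sharp)^q\Big)^{1/q}\Big|B\Big\|\qquad\text{or}\qquad\Big(\sum_j\|w_j\lambda_j^\sharp|B\|^q\Big)^{1/q}.
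\end{equation}
These are the sequence spaces that \cite[Def.~3.2]{RU} attaches to $P^w_{B,q,a}$ and $L^w_{B,q,a}$, rewritten in our normalization of the coefficients. As there, they are assumed to contain the finite sequences.

Applied to the Meyer system, \cite[Thm.~4.25]{RU} says that $W$ is an isomorphism from the respective coorbit space onto $y_\Lambda$. Thus $\Co P^w_{B,q,a}$ and $\Co L^w_{B,q,a}$ are the spaces $\Co y$.

\begin{proof}[Proof of Theorem~\ref{thmpeetre}]
{\em Step 1.} Clearly $(\tau_n\lambda)_j^\sharp\le(1+|n|)^a\lambda_j^\sharp$. If $Q_{(j+m,l)}\subset Q_{(j,k)}$, then
\[
1+|2^jx-k|\lesssim1+|2^{j+m}x-l|\lesssim2^m(1+|2^jx-k|).
\]
Hence $(S^m\lambda)^\sharp_{j+m}\lesssim\lambda_j^\sharp$ and $(S^{*m}\lambda)^\sharp_j\lesssim2^{ma}\lambda^\sharp_{j+m}$, uniformly in $m$. By \eqref{W1}, $y$ is admissible and
\begin{equation}\label{indices}
\sigma_+\le\alpha_2+\alpha_0,\qquad\sigma_-\le\alpha_1+a-\alpha_0 .
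\end{equation}
So $\sigma(y)\le K_0$, and Theorem~\ref{sharp}(a) applies.

{\em Step 2.} If $B$ has the Fatou property, then $y$ is regular. By Theorem~\ref{sharp}(b) it suffices to attain each bound in \eqref{indices} with such a $B$. Let $R_n$ be the dyadic cube of level $n^2$ with lower corner $4ne_1$. Take $B=L_1(\R,v)$ with
\[
v(x)=(1+|x|)^{-d-1}+\sum_{n\ge1}2^{-n}|R_n|^{-1}\chi_{R_n}(x).
\]
Since $(1+|x|)^{-d-1}\le v\in L_1$, this space satisfies (B1) and (B2) of \cite{RU}, and $y$ contains the finite sequences. The weights $t^{-\alpha_2}$ and $t^{\alpha_1}$, with value $1$ at $t=\infty$, belong to $\mathcal W^{\alpha_3}_{\alpha_1,\alpha_2}$.

For $w=t^{-\alpha_2}$ we have $\|S^m\one_{(0,0)}\|\gtrsim2^{m(\alpha_2+\alpha_0)}$. So the first bound is attained.

For $w=t^{\alpha_1}$, fix $m$ and let $n$ be large. Let $Q_\nu$ be the cube of level $n^2-m$ with lower corner $(4n+2^{m+1-n^2})e_1$, and put $\lambda=S^m\one_\nu$. Then $S^{*m}\lambda=\one_\nu$, and integration over $R_n$ gives $\|\one_\nu\|\gtrsim w_{n^2-m}2^{-n}$. On the other hand,
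\[
\lambda^\sharp_{n^2}(x)\lesssim(1+2^{n^2}\operatorname{dist}(x,Q_\nu))^{-a}.
\]
The $n$-th term of the sum in $v$ contributes $O(2^{-n-ma})$ to the integral of this function. Splitting at distance $2^{-n^2/2}$ from $Q_\nu$ shows that the rest of $v$ contributes $O(2^{-n^2d/2}+2^{-n^2a/2})$. Thus $\|\lambda\|\lesssim w_{n^2}2^{-n-ma}$ for large $n$. We get $\|S^m\|_-\gtrsim2^{m(\alpha_1+a-\alpha_0)}$, so the second bound is attained.
\end{proof}

Step 1 uses only solidity and \eqref{W1}. It applies equally to the spaces $\Co y$ defined by \eqref{pnorm} with a quasi-Banach space $B$ and $0<q\le\infty$.

\section{Examples}\label{examples}

\subsection{Classical Besov-Lizorkin-Triebel spaces}

Put $\lambda_j=\sum_k\lambda_{j,k}\chi_{Q_{(j,k)}}$. The spaces $b^s_{p,q}$ and $f^s_{p,q}$ are defined by the quasi-norm of $(2^{js}\lambda_j)_j$ in $\ell_q(L_p)$ and $L_p(\ell_q)$, respectively. They are regular; in the $f$-case the bounds for $\tau_n$ and $S^*$ come from the Fefferman--Stein inequality. Their coorbits are $B^s_{p,q}(\R)$ and $F^s_{p,q}(\R)$, by the characterization with Meyer wavelets \cite[Sect.~3.1]{Tr06}.

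Given $m$, put $|u|_t=(2^{-md}\sum_l|u(l)|^t)^{1/t}$. For $u\ge0$ supported in $I_m$ let
\[
|u|_t^\circ=\max\Big\{2^{-md}\sum_{l\in I_m}u(l)z(l):z\ge0,\ |z|_t=1\Big\}=2^{md(1/t-1)_+}|u|_{t'} .
\]

\begin{lemma}\label{oneband}
Let $y=b^s_{p,q}$ or $f^s_{p,q}$, let $m\ge1$, and let $u\ge0$ be supported in $I_m$. For every $\eps>0$,
\[
|u|_{\op}\le2^{-ms}\|[u]_m\|_+\le C_\eps2^{\eps m}|u|_{\op},\qquad
|u|^\circ_{\up}\le2^{ms}\|[u]_m\|_-\le C_\eps2^{\eps m}|u|^\circ_{\up}.
\]
\end{lemma}

\begin{proof}
We may take $s=0$. Let $E_j$ be the averaging over the cubes of level $j$, and put $u_j(x)=u(\lfloor2^{j+m}x\rfloor\bmod2^m)$. Then
\[
([u]_m\lambda)_{j+m}=u_j\lambda_j,\qquad([u]_m^*\lambda)_j=E_j(u_j\lambda_{j+m}).
\]
On sequences supported on one level, the two norms are exactly $|u|_p$ and $|u|_p^\circ$. This settles the $b$-case.

In the $f$-case we have $|E_j(u_j\lambda_{j+m})|\le|u|_t^\circ(E_j|\lambda_{j+m}|^t)^{1/t}$. For $t<\up$ the Fefferman--Stein inequality gives
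\[
\|[u]_m\|_-\le C_t|u|_t^\circ\le C_t2^{md(1/t-1/\up)}|u|^\circ_{\up}.
\]
The upper bound for $\|[u]_m\|_+$ is trivial if $q=\infty$. Otherwise we replace $u$ and $|\lambda|$ by a small power to reduce to $1<p,q<\infty$. For $t>\op$,
\[
\sum_j\int|u_j\lambda_jg_j|\le|u|_t\sum_j\int|\lambda_j|\,(E_j|g_j|^{t'})^{1/t'} .
\]
Duality and the Fefferman--Stein inequality in $L_{p'}(\ell_{q'})$ give
\[
\|[u]_m\|_+\le C_t|u|_t\le C_t2^{md(1/\op-1/t)}|u|_{\op}.
\]
Taking $t$ close to $\up$ or $\op$ proves the upper bounds.

It remains to prove the lower bounds with exponent $q$. As in \cite{SU}, we use many levels at once. Let $\lambda_j=\chi_{[0,1)^d}$ for $j=0,m,\dots,(n-1)m$, and $\lambda_j=0$ otherwise. For any $z\ge0$ supported in $I_m$, the functions $z_0,z_m,z_{2m},\dots$ are independent and identically distributed on $[0,1)^d$. By the law of large numbers, or directly if $q=\infty$,
\[
\|[z]_m\lambda\|/\|\lambda\|\to|z|_q\qquad(n\to\infty).
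\]
The choice $z=u$ gives $\|[u]_m\|_+\ge|u|_q$. If $z$ is extremal for $|u|_q^\circ$, then $[u]_m^*[z]_m\lambda=|u|_q^\circ\lambda$, which gives $\|[u]_m\|_-\ge|u|_q^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
We evaluate statement (ii) of Theorem~\ref{main}. Put $\kappa=d(1/\up-1)_+$. Lemma~\ref{oneband} with $u=\chi_{I_m}$ gives $\sigma_+=s$ and $\sigma_-=\kappa-s$.

Let $\gamma^c_m$ be the mask of $G_m(\theta^c,\psi^0_\pm)$. By $(D)$ we have $|\gamma_m^c(l)|\le C_N(1+2^{-m}|l|)^{-N}$ for all $N$. Fix $\eps>0$ and decompose as in \eqref{bands}. The pieces with $|n|>2^{\eps m}$ contribute $O(2^{-Am})$, for every $A$, to $\|[\gamma^c_m]_m\|_\pm$ and to $|\gamma^c_m|_t$. There are $O(2^{d\eps m})$ other pieces, and for them $\tau_n$ and $\tau_{-n}$ have norm $O(2^{b\eps m})$. We apply Lemma~\ref{oneband} to each of these and let $\eps\to0$. This gives
\begin{align*}
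\limsup_m\|[\gamma^c_m]_m\|_+^{1/m}&=2^s\limsup_m|\gamma^c_m|_{\op}^{1/m},\\
\limsup_m\|[\gamma^c_m]_m\|_-^{1/m}&=2^{\kappa-s}\limsup_m|\gamma^c_m|_{\up'}^{1/m}.
\end{align*}

Now $\gamma^c_m=a_m^{c_1}\otimes\dots\otimes a_m^{c_d}$, where $a_m^0$ and $a_m^1$ are the level $m$ coefficients of $\phi_\pm$ against the univariate Meyer scaling function and wavelet. For each $t$ the quantities $|a_m^0|_t$ and $|a_m^1|_t$ are bounded in $m$. Also $|a_m^0|_2\to\|\phi_\pm\|_2>0$, so H\"older's inequality gives $|a_m^0|_t\asymp1$ for large $m$. Therefore $\max_{c\ne0}|\gamma_m^c|_t\asymp|a_m^1|_t$. Finally, the Meyer characterization of $B^s_{t,\infty}(\mathbb R)$ gives
\[
\limsup_m|a_m^1|_t^{1/m}=2^{-s_t(\phi_\pm)}.
\]
Hence (ii) is equivalent to \eqref{range}.
\end{proof}

\subsection{Spline and Daubechies wavelets}

The orthonormal spline system of order $n\ge1$ has $L_\pm=n$ and $s_t(\phi)=n-1+1/t$. Its exact range is therefore
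\[
d\Big(\frac1{\up}-1\Big)_+-\frac1{\up'}-(n-1)<s<n-1+\min\Big\{1,\frac1{\op}\Big\}.
\]
For $n=1$ this is the range in \cite[Thm.~1.1]{GSU}. For $d=1$ and $1<p,q<\infty$ it is the range in \cite{Sr}.

For the Daubechies system with two vanishing moments, the reduced mask in \eqref{factor} with $L=2$ is $u=\frac14(1+\sqrt3,\,1-\sqrt3)$. In dimension one the mask of $[u]_1^m$ is supported in $I_m$, and its quasi-norm $|\cdot|_t$ equals $|u|_t^m$. For $1\le t\le\infty$, statement (i) on $b^s_{t,t}$ thus reads $\log_2|u|_{t'}<s<-\log_2|u|_t$. This is a nonempty interval whose endpoints lie in $(-2,2)$. Comparison with \eqref{range} recovers the known exponents
\[
s_t(\phi)=2-\frac1t\log_2\frac{(\sqrt3+1)^t+(\sqrt3-1)^t}{2},\qquad1\le t\le\infty .
\]
In particular $s_2(\phi)=1<s_p(\phi)$ for $1<p<2$. For these $p$ the system discretizes $H^s_p(\R)=F^s_{p,2}(\R)$ exactly when $-s_{p'}(\phi)<s<1$. For $1\le s<s_p(\phi)$ the wavelets belong to $H^s_p$ and discretize every $B^s_{p,q}$, yet their expansions in $H^s_p$ are not unconditional.

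\subsection{Besov spaces with doubling weights}

Let $v$ be a doubling weight, let $0<p<\infty$, and define $b^s_{p,q}(v)$ with $L_p(\R,v)$ in place of $L_p$. By the doubling property this space is admissible, and it is regular. For large $a$ it coincides with the second space in \eqref{pnorm}, taken with $B=L_p(\R,v)$ and $w_j=2^{js}$, because
\[
|\lambda_j|\lesssim\lambda_j^\sharp\lesssim\sum_n(1+|n|)^{-a}|(\tau_n\lambda)_j| .
\]
Clearly $\sigma_+=s$. H\"older's inequality on each cube, which is sharp, gives $\sigma_-=\delta_p(v)-s$, where
\[
\delta_p(v)=\lim_{m\to\infty}\frac1m\log_2\ \sup_Q\ 2^{-md}\,\Big\|\Big(\frac{v(Q)^{1/p}}{v(R)^{1/p}}\Big)_R\Big\|_{\ell_{p'}} .
\]
Here $Q$ runs over the dyadic cubes of side at most one, and $R$ over the subcubes of $Q$ that are $m$ levels finer. By Theorem~\ref{sharp}, all orthonormal systems with $(S_K)$ discretize the weighted Besov space $\Co b^s_{p,q}(v)$ if and only if $K\ge\max\{s,\delta_p(v)-s\}$.

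\appendix
\section{Appendix: A lacunary wavelet}

The effect of the cycle $\{\pm2\pi/3\}$ on the decay of $\widehat\phi$ is classical, see \cite[Sect.~7.1]{Da}. We arrange that nothing else contributes, so that $\phi$ resembles a Weierstrass function.

\begin{lemma}\label{lacunary}
Let $\kappa>0$ and $\omega=2\pi/3$. There is an orthonormal wavelet system with infinitely many vanishing moments that satisfies $(S_K)$ for all $K<\kappa$ and has the following properties.
\begin{itemize}
\item[(a)] $\widehat\phi$ is even, $\widehat\phi(0)=1$, and $\widehat\phi(2^n\omega)=2^{-n\kappa}\widehat\phi(\omega)>0$ for $n\ge 0$.
\item[(b)] On $(\pi+1/5,\infty)$ the function $\widehat\phi$ vanishes outside the intervals $|\xi-2^n\omega|\le1/5$, $n\ge1$. On the $n$-th interval each derivative of $\widehat\phi$, including the one of order zero, is $O(2^{-n\kappa})$.
\end{itemize}
\end{lemma}

\begin{proof}
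Let $\delta=1/10$. Start with a Meyer filter $m_0$. This is a smooth, even, $2\pi$-periodic function with
\[
m_0(\xi)^2+m_0(\pi-\xi)^2=1,
\]
equal to $1$ on $[0,\pi/2-\delta]$, positive on $[0,\pi/2]$, and zero on $[\pi/2+\delta,\pi]$. Let $\beta$ be smooth, even and supported in $[-\delta,\delta]$, with $0\le\beta\le\beta(0)=2^{-\kappa}$. For $|t|\le\delta$ redefine
\[
m_0(\omega+t)=\beta(t),\qquad m_0(\pi/3-t)=\sqrt{1-\beta(t)^2},
\]
keeping $m_0$ even and periodic. The new filter is smooth, satisfies the same identity, and has no zero on $[-\pi/2,\pi/2]$. By Mallat's theorem \cite{Ma},
\[
\widehat\phi(\xi)=\prod_{j\ge1}m_0(2^{-j}\xi),\qquad\widehat\psi(2\xi)=e^{i\xi}m_0(\xi+\pi)\widehat\phi(\xi)
\]
define an orthonormal scaling function and wavelet.

Suppose that $\xi>\pi+2\delta$ and $\widehat\phi(\xi)\ne0$. Choose $n\ge1$ with $2^{-n}\xi\in(\pi/2+\delta,\pi+2\delta]$. Then $2^{-n}\xi=\omega+t$ with $|t|\le\delta$. Doubling interchanges $\omega$ and $-\omega$ modulo $2\pi$, and $m_0$ vanishes at distances between $\delta$ and $2\delta$ from these points. By induction $|2^jt|\le\delta$ for $j<n$. Hence $|\xi-2^n\omega|\le2\delta$.

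For $|t|\le2\delta$ we have
\[
\widehat\phi(2^n\omega+t)=\widehat\phi(\omega+2^{-n}t)\prod_{j=1}^n\beta(2^{-j}t).
\]
Since $\widehat\phi(\omega)>0$, the case $t=0$ gives (a). In each term of a derivative of fixed order, all but boundedly many factors of the product are undifferentiated, and these are at most $2^{-\kappa}$. Differentiating the $j$-th factor produces the summable weight $2^{-j}$. This gives (b).

By (b), $\phi$ and $\psi$ satisfy $(S_K)$ for $0<K<\kappa$, and hence $(D)$. All moments of $\psi$ vanish because $\widehat\psi=0$ near the origin.
\end{proof}

\end{document}
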